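\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Finite-gap potentials with torsion poles]{Vanishing of a class of Eisenstein series and the classification of finite-gap potentials with torsion poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite-gap potentials on a generic elliptic curve whose poles are torsion points, with no restriction on the number of poles, their orders or their multiplicities. Up to translation, isogeny and additive constants, they are the Darboux--Treibich--Verdier potentials and two further infinite families, one of which is
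$8l(l+1)\wp(z)+4l(l+1)\wp(2z)+18\wp(3z)$.
The classification holds on every elliptic curve with transcendental $j$-invariant.
\end{abstract}
\maketitle

\section{INTRODUCTION}

For $\tau$ in the upper half-plane, let $\wp(z)$ be the Weierstrass function of the lattice $\zz\tau+\zz$. An elliptic function $u$ is a \emph{finite-gap potential} if $-d^2/dz^2+u$ commutes with a differential operator of odd order. The basic examples are the Lam\'e potentials $m(m+1)\wp(z)$ with $m\in\nn_0=\nn\cup\{0\}$ (see Ince \cite{Ince}) and the Darboux--Treibich--Verdier potentials
\begin{equation}\label{DTV}
\sum_{i=0}^{3}m_i(m_i+1)\wp(z-\omega_i),\qquad m_i\in\nn_0,
\end{equation}
where $\omega_0=0$ and $\omega_1,\omega_2,\omega_3$ are the half-periods (see \cite{Darboux,TV}).

In general the poles of an elliptic finite-gap potential satisfy a system of algebraic equations, first studied by Airault, McKean and Moser \cite{AMM}, and they depend on $\tau$ in a complicated way. The potentials \eqref{DTV} are special in that their poles stay at fixed torsion points as $\tau$ varies, so that one formula serves for all elliptic curves. In this paper we solve the problem of finding all potentials with this property.

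For $a=(a_1,a_2)\in\qq^2$ put $a_\tau:=a_1\tau+a_2$. By a \emph{configuration of level $N$} we mean a nonzero $\zz^2$-periodic function $m:\qq^2\to\nn_0$ supported on $\frac1N\zz^2$. We call $m(a)$ the \emph{multiplicity} of $a$, and we set
\[
u_m(z;\tau):=\sum_{a\in\qq^2/\zz^2}m(a)(m(a)+1)\,\wp(z-a_\tau).
\]
We say that $m$ is of \emph{type I} if, for some point $o\in\qq^2$ and some lattice $L\subset\qq^2$, it is $L$-periodic and supported on $o+\frac12L$. We say that $m$ is of \emph{type II} if there are a point $o$, lattices $L\subsetneq B\subseteq\frac13L$ and an integer $l\geq1$ such that
\[
m(o+x)=\begin{cases}
3l+1&\mbox{if $x\in L$,}\\
l&\mbox{if $x\in\frac12L\setminus L$,}\\
1&\mbox{if $x\in B\setminus L$,}\\
0&\mbox{otherwise.}
\end{cases}
\]
In both cases $L$ may be taken to be the lattice of all periods of $m$, so that $L\supseteq\zz^2$. If we move $o_\tau$ to the origin and use the Weierstrass function of $L_\tau$, then, up to an additive constant, type I gives the potentials \eqref{DTV}. Type II gives
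\begin{equation}\label{ex1}
8l(l+1)\wp(z)+4l(l+1)\wp(2z)+2\bigl(\wp(z)+\wp(z-t)+\wp(z+t)\bigr),
\end{equation}
with $t$ a point of order $3$, if $[B:L]=3$, and
\begin{equation}\label{ex2}
8l(l+1)\wp(z)+4l(l+1)\wp(2z)+18\wp(3z)
\end{equation}
if $[B:L]=9$. Our main result says that there are no other examples.

\begin{theorem}\label{main}
Let $m$ be a configuration of any level. Then $u_m(z;\tau)$ is a finite-gap potential for every $\tau$ if and only if $m$ is of type I or of type II.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The closest earlier results concern one additional pair of poles. By work of Treibich \cite{Treibich} and Smirnov \cite{Smirnov}, adding $2\wp(z-t)+2\wp(z+t)$ to \eqref{DTV}, where $2t$ is not a period, gives a finite-gap potential exactly when $\sum_i(m_i+\frac12)^2\wp'(t-\omega_i)=0$. Up to a constant factor, this sum is the right-hand side of the sixth Painlev\'e equation in its elliptic form. The sections $t(\tau)$ on which it vanishes identically were classified, in that setting, by Ben Hamed and Gavrilov \cite{BG}; see also Eremenko, Gabrielov and Hinkkanen \cite{EGH}. The family \eqref{ex1} corresponds to their case with parameters in the ratio $9:1:1:1$. We are not aware of an earlier classification that allows arbitrarily many poles, or of an earlier appearance of \eqref{ex2}.
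\item By a theorem of Shioda \cite{Shioda}, all sections of an elliptic modular surface are torsion. Hence Theorem \ref{main} also describes all families of finite-gap potentials whose poles are defined over the function field of a modular curve, whether congruence or not.
\end{enumerate}
\end{remarks}

The obstructions to the finite-gap property are Eisenstein series in $\tau$. Theorem \ref{main} decides when all of them vanish identically, and the valence formula bounds their zeros in the remaining cases.

\begin{theorem}\label{valence}
Let $m$ be a configuration of level $N$ that is neither of type I nor of type II. Then the points $\tau$ for which $u_m(z;\tau)$ is a finite-gap potential form at most $(2\max m+1)N^3/24$ orbits of $\Gamma(N)$, and $j(\tau)$ is algebraic for each of them.
\end{theorem}

We do not classify these isolated cases. For curves that are not defined over $\overline{\qq}$ the two theorems give a complete list.

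\begin{corollary}\label{transc}
Suppose that $j(\tau)$ is transcendental. Let $u$ be a nonconstant finite-gap potential with periods $1$ and $\tau$, any two of whose poles differ by a torsion point. Then, up to a translation and an additive constant, $u$ is one of the potentials \eqref{DTV}, \eqref{ex1}, \eqref{ex2} for a lattice containing $\zz\tau+\zz$.
\end{corollary}

We next specialize to the simplest functions with torsion poles.

\begin{corollary}\label{dilates}
Let $u(z)=\sum_{n\geq1}r_n\wp(nz)$ be a finite sum with constant coefficients, and suppose that $\gcd\{n;\ r_n\neq0\}=1$. Then $u$ is a finite-gap potential for every $\tau$ if and only if it is \eqref{ex2} with $l\in\nn$, or
\[
u(z)=\bigl(k(k+1)-l(l+1)\bigr)\wp(z)+4l(l+1)\wp(2z)
\]
with distinct $k,l\in\nn_0$.
\end{corollary}

In Section \ref{sec2} we evaluate the relevant Eisenstein series at the cusps. This replaces the finite-gap property by a condition on each rational line in the plane. In Section \ref{sec3} we show that this condition survives when all multiplicities are lowered by one, and we use Ramanujan sums to restrict the ways of reversing this step. Section \ref{sec4} contains the proof of Theorem \ref{main}, by induction on the largest multiplicity, followed by the proofs of Theorem \ref{valence} and the corollaries.

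\section{The values of $G_{a,s}(\tau)$ at the cusps}\label{sec2}

We use two known results. The first is due to Gesztesy and Weikard \cite{GW}: an elliptic function $u$ is a finite-gap potential if and only if, for every $\lambda\in\cc$, all solutions of
\begin{equation}\label{schr}
\psi''=(u-\lambda)\psi
\end{equation}
are meromorphic on $\cc$. The second is the local criterion of Duistermaat and Gr\"unbaum \cite[Proposition 3.3]{DG}: all solutions of \eqref{schr} are meromorphic at a pole $z_0$ of $u$, for every $\lambda$, if and only if for some $\kappa\in\nn$ we have
\begin{equation}\label{local}
u(z)=\frac{\kappa(\kappa+1)}{(z-z_0)^2}+\sum_{i\geq0}\gamma_i(z-z_0)^i
\quad\mbox{with}\quad\gamma_1=\gamma_3=\dots=\gamma_{2\kappa-1}=0.
\end{equation}
In that case a nonzero solution has order $-\kappa$ or $\kappa+1$ at $z_0$, and any two solutions of order $\kappa+1$ are proportional.

Let $m$ be a configuration of level $N$, and write $w:=m(m+1)$. For $a$ in the support of $m$ and $s\geq3$, define
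\[
G_{a,s}(\tau):=\sum_{b\in\qq^2,\ b\neq a}\frac{w(b)}{(b_\tau-a_\tau)^s}.
\]
This series converges absolutely. It is a rational linear combination of the standard Eisenstein series of weight $s$ for $\Gamma(N)$, and the Fourier coefficients of $(2\pi i)^{-s}G_{a,s}$ at every cusp are algebraic (see \cite[Section 4.2]{DS}). The coefficient of $(z-a_\tau)^{s-2}$ in the Laurent expansion of $u_m$ at $a_\tau$ is $(s-1)G_{a,s}(\tau)$. Therefore $u_m(z;\tau)$ is a finite-gap potential if and only if
\begin{equation}\label{crit}
G_{a,s}(\tau)=0\quad\mbox{for all $a$ and all odd $s$ with $3\leq s\leq2m(a)+1$.}
\end{equation}

We call a periodic function $m:\rr\to\nn_0$ with discrete support \emph{balanced} if
\[
\sum_{b\neq a}\frac{m(b)(m(b)+1)}{(b-a)^s}=0\quad\mbox{for all $a$ and all odd $s$ with $3\leq s\leq2m(a)+1$.}
\]
This property is unchanged by affine changes of the variable. We call a configuration $m$ \emph{balanced} if, for all $a\in\qq^2$ and $v\in\qq^2\setminus\{0\}$, the function $r\mapsto m(a+rv)$ is balanced. Here the value at irrational $r$ is taken to be zero.

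\begin{lemma}\label{cusps}
The function $u_m(z;\tau)$ is a finite-gap potential for every $\tau$ if and only if $m$ is balanced.
\end{lemma}

\begin{proof}
For a primitive vector $v\in\zz^2$ put $\ell_{a,s}(v):=\sum_{r\neq0}w(a+rv)r^{-s}$. If $A=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\SL_2(\zz)$, then
\[
(c\tau+d)^{-s}G_{a,s}(A\tau)=\sum_{b\neq a}\frac{w(b)}{\bigl(((b-a)A)_\tau\bigr)^s}.
\]
As $\tau\to i\infty$, only the terms in which $(b-a)A$ has first coordinate zero survive. So the limit is $\ell_{a,s}(v)$ with $v=(0,1)A^{-1}$, and every primitive $v$ arises in this way. On the other hand, grouping the terms of $G_{a,s}$ according to the lines through $a$ gives
\[
G_{a,s}(\tau)=\sum_{\pm v}\ell_{a,s}(v)\,v_\tau^{-s}.
\]
Hence $G_{a,s}$ vanishes identically if and only if all $\ell_{a,s}(v)$ vanish. The lemma follows from \eqref{crit}.
\end{proof}

\section{Balanced functions on a line}\label{sec3}

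In this section $m:\rr\to\nn_0$ is a nonzero balanced function with period $1$. Sums and products over $b$ run over representatives of its support modulo $1$. Put $e(x):=e^{2\pi ix}$ and
\[
M:=\sum_bm(b),\qquad
V_m(x):=\sum_b\frac{\pi^2m(b)(m(b)+1)}{\sin^2\pi(x-b)},\qquad
\Phi(x):=\prod_b\bigl(\sin\pi(x-b)\bigr)^{m(b)}.
\]
To say that $m$ is balanced is to say that $V_m$ satisfies \eqref{local} at each pole. Thus balanced functions are the real planar locus configurations of Chalykh, Feigin and Veselov \cite{CFV}. Their description by Darboux transformations goes back to Berest and Lutsenko \cite{BL}, and closely related product formulas appear in the work of Feigin and Johnston \cite{FJ}. We prove directly the form that we need. It is essential here that all poles of $V_m$ are real.

\begin{lemma}\label{product}
The function $\psi=1/\Phi$ satisfies $\psi''=(V_m-\pi^2M^2)\psi$.
\end{lemma}

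\begin{proof}
For real $k>0$ consider the equation
\begin{equation}\label{eqk}
\psi''=(V_m-\pi^2k^2)\psi,
\end{equation}
all of whose solutions are meromorphic on $\cc$. In the variable $\zeta=e(x)$ it has regular singular points at $0$ and $\infty$, with exponents $\pm k/2$ at each. So there is a unique solution $\psi_k=e^{\pi ikx}R_k(\zeta)$ with $R_k$ holomorphic at $0$ and $R_k(0)=1$, and the Taylor coefficients of $R_k$ are continuous in $k$. The function $R_k$ is meromorphic on $\cc$ and has polynomial growth at $\infty$. Hence
\[
R_k(\zeta)=\frac{P_k(\zeta)}{F(\zeta)},\qquad F(\zeta):=\prod_b\bigl(1-e(-b)\zeta\bigr)^{m(b)},
\]
with a polynomial $P_k$. The exponents at $\infty$ show that $\deg P_k$ is $M$ or $M-k$. Up to a constant factor,
\begin{equation}\label{psik}
\psi_k(x)=\frac{e^{\pi i(k-M)x}P_k(e(x))}{\Phi(x)}.
\end{equation}
We have to show that $P_M$ is constant.

Suppose that $\deg P_k=M$, as is the case whenever $k>M$. As $\im x\to-\infty$, the solution $\psi_k(x)$ is unbounded and the solution $\overline{\psi_k(\bar x)}$ tends to zero, so the two are linearly independent. They therefore have no common zero at a regular point, and they cannot both have order $m(b)+1$ at a pole $b$. Thus $P_k$ has no zeros on the unit circle. Let $\nu_k$ be the number of its zeros inside the circle. On the real axis, away from the poles, the argument of the numerator in \eqref{psik} has derivative $\im(\psi_k'\overline{\psi_k})/|\psi_k|^2$. The quantity $\im(\psi_k'\overline{\psi_k})$ is a nonzero constant, being a multiple of the Wronskian of the two solutions. Integrating over a period, we get
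\begin{equation}\label{phase}
k-M+2\nu_k\neq0.
\end{equation}

We next show that $\nu_k=0$ for $k>M$. By continuity $\nu_k$ is constant in this range, so we may let $k\to\infty$ along any sequence. Fix a pole $b$, and put $\kappa=m(b)$ and $x=b+y/(\pi k)$. Then $P_k(\zeta)$ is a polynomial of degree $M$ in $k(e^{2iy/k}-1)/(2i)$, and this variable tends to $y$. Divide the polynomial by its largest coefficient and pass to a subsequence on which it converges to a polynomial $P\neq0$. Suitable multiples of $\psi_k$ then converge, locally uniformly for $y\neq0$, to
\[
g(y)=\frac{e^{iy}P(y)}{y^\kappa},\qquad\mbox{where}\quad g''=\Bigl(\frac{\kappa(\kappa+1)}{y^2}-1\Bigr)g.
\]
The leading term of this equation at $\infty$ gives $\deg P=\kappa$. As above, $g(y)$ and $\overline{g(\bar y)}$ are linearly independent, so $P$ has no real zeros. Suppose that $P(y_0)=0$ with $\im y_0>0$. Then $f(r)=g(y_0r)$ vanishes at $r=1$ and decays exponentially as $r\to\infty$. Integration by parts gives
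\[
y_0^2\int_1^\infty|f|^2\,dr=\int_1^\infty\Bigl(|f'|^2+\frac{\kappa(\kappa+1)}{r^2}|f|^2\Bigr)dr>0,
\]
so $y_0$ is real, a contradiction. Thus all $\kappa$ zeros of $P$ lie in the lower half-plane. By Hurwitz's theorem, for large $k$ in our subsequence, $P_k$ has $m(b)$ zeros near $e(b)$ and outside the unit circle. Repeating this for each $b$ accounts for all $M$ zeros of $P_k$. Hence $\nu_k=0$.

Finally, if $\deg P_M=M$, then $\nu_M=0$ by continuity, which contradicts \eqref{phase}. So $\deg P_M=0$.
\end{proof}

For any function $m$ with values in $\nn_0$ we write
\[
m^-:=\max(m-1,0).
\]

\begin{lemma}\label{descent}\leavevmode
\begin{enumerate}
\item The function $m^-$ is balanced, and
\begin{equation}\label{Phi}
\Phi''=(V_{m^-}-\pi^2M^2)\Phi.
\end{equation}
\item If $m^-=0$, then the support of $m$ is a coset of $\frac1M\zz$.
\item If $m^-\neq0$, then every translation or reflection of $\rr$ that preserves $m^-$ also preserves $m$.
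\end{enumerate}
\end{lemma}

\begin{proof}
Put $f=\Phi'/\Phi$. Lemma \ref{product} says that $f^2-f'=V_m-\pi^2M^2$. Since $V_m+2f'=V_{m^-}$, we obtain \eqref{Phi}. Now expand $f$ at a pole $a$, where its residue is $\kappa=m(a)$. If $\gamma(x-a)^i$ is its lowest nonzero term of even degree, then the coefficient of $(x-a)^{i-1}$ in $f^2-f'$ is $(2\kappa-i)\gamma$. By \eqref{local} this forces $i\geq2\kappa$. So $V_{m^-}=V_m+2f'$ has no terms of odd degree at most $2\kappa-3$, and $m^-$ is balanced.

If $m^-=0$, then \eqref{Phi} shows that $\Phi$ is a multiple of a translate of $\sin\pi Mx$, which gives (2). For (3), let $\sigma$ preserve $m^-$ and choose $a$ with $m(a)\geq2$. Both $\Phi$ and $\Phi\circ\sigma$ solve \eqref{Phi} and vanish at $a$. They are therefore proportional.
\end{proof}

From now on we assume that $m$ is even and supported on $\qq$. By the \emph{order} of $b$ we mean its order in $\qq/\zz$. Put
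\[
c_k:=\sum_bm(b)e(kb),\qquad d_k:=\sum_bm(b)(m(b)-1)e(kb).
\]

\begin{lemma}\label{arith}
Suppose that $m^-(b)$ depends only on the order of $b$. Then the same is true of $m(b)$, the $c_k$ are integers, and
\begin{equation}\label{c1c2}
(M-1)c_1=d_1,\qquad(M-2)c_2+c_1^2=2d_2.
\end{equation}
Moreover, let $p$ be an odd prime such that $m=1$ at the points of order $p$ and $m\leq1$ at the points of order $p^2,p^3,\dots$. Then $p$ divides $m(0)-1$.
\end{lemma}

\begin{proof}
We have $\Phi'/\Phi=-\pi iY(\zeta)$, where
\[
Y(\zeta)=\sum_bm(b)\frac{1+e(b)\zeta}{1-e(b)\zeta}=M+2\sum_{k\geq1}c_k\zeta^k.
\]
In terms of $Y$, equation \eqref{Phi} reads
\begin{equation}\label{riccati}
Y^2-2\zeta\frac{dY}{d\zeta}=M^2+4\sum_bm(b)(m(b)-1)\frac{e(b)\zeta}{(1-e(b)\zeta)^2}.
\end{equation}
Comparing coefficients gives
\[
(M-k)c_k+\sum_{0<i<k}c_ic_{k-i}=kd_k,
\]
and \eqref{c1c2} consists of the cases $k=1,2$. The $d_k$ are integers, so $c_1,\dots,c_{M-1}$ are rational. Since $m$ is even, the leading coefficient of $F$ is $\pm1$. Newton's identities now show that $F\in\qq[\zeta]$. Hence $m(b)$ depends only on the order of $b$, and the $c_k$ are integers.

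For the last assertion we reduce \eqref{riccati} modulo a prime ideal above $p$. The sum of $m(b)$ over the points of $p$-power order, including $0$, is congruent to $m(0)-1$ modulo $p$. Comparing the double poles at $\zeta=1$, we find
\[
(m(0)-1)(m(0)-2)\equiv m(0)(m(0)-1)\pmod p,
\]
so $p$ divides $2(m(0)-1)$.
\end{proof}

In the situation of Lemma \ref{arith}, let $\cN$ be the set of integers $N\geq3$ such that $m=1$ at the points of order $N$, and let
\[
n:=\sum_{N\in\cN}\varphi(N).
\]
Note that $n$ is even. For $i\geq0$ put
\[
\cN_i:=\{d>1;\ \mbox{$d$ is odd and squarefree, and $2^id\in\cN$}\}.
\]
We call $\cN$ \emph{closed} if each $\cN_i$ consists of all divisors greater than $1$ of some pairwise coprime integers greater than $1$. The number of these integers, which may be zero, is denoted by $b_i$. In Section \ref{sec4} the other lines of the plane will force $\cN$ to be closed.

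If $\cN$ is closed, then $\sum_{d\in\cN_i}\mu(d)=-b_i$. The sum of $e(b)$ over the points of order $N$ is $\mu(N)$. For $N=2^id$ with $d$ odd, the sum of $e(2b)$ over these points is $\mu(d)$ if $i\leq1$, is $-2\mu(d)$ if $i=2$, and is $0$ if $i\geq3$. Therefore the points with order in $\cN$ contribute
\begin{equation}\label{ramanujan}
-(b_0-b_1)\ \mbox{ to $c_1$}\qquad\mbox{and}\qquad-(b_0+b_1-2b_2+2\epsilon)\ \mbox{ to $c_2$},
\end{equation}
where $\epsilon=1$ if $4\in\cN$ and $\epsilon=0$ otherwise. Also, $\cN$ contains at least $b_0$ distinct odd primes.

\begin{lemma}\label{patterns}
Suppose that $m(0)=\alpha\geq2$, that $m(\frac12)=\beta\leq\alpha$, and that $m\leq1$ outside $\frac12\zz$. If $\cN$ is closed, then one of the following holds:
\begin{enumerate}
\item[(a)] $\cN=\emptyset$;
\item[(b)] $\cN=\{4\}$ and $\alpha=\beta$;
\item[(c)] $\cN=\{3\}$ and $\alpha=3\beta+1$;
\item[(d)] $\cN=\{3,4,6\}$ and $\alpha=\beta=4$.
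\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $\alpha>\beta$ and $\cN\neq\emptyset$. Put
\[
D=\alpha+\beta-1,\qquad\rho=b_0-b_1,\qquad r=b_0+b_1-2b_2+2\epsilon.
\]
Then $M=n+D+1$, and by \eqref{ramanujan} we have $c_1=\alpha-\beta-\rho$ and $c_2=D+1-r$. Also $d_1=(\alpha-\beta)D$ and $2d_2=D^2-1+(\alpha-\beta)^2$. The first equation of \eqref{c1c2} gives
\begin{equation}\label{first}
\alpha-\beta=\frac{\rho(n+D)}{n},\qquad c_1=\frac{\rho D}{n}.
\end{equation}
In particular $1\leq\rho\leq b_0$. The second equation then gives
\begin{equation}\label{second}
r=\frac{n(D+1)}{n+D-1}-\frac{\rho^2}{n}\cdot\frac{n+2D}{n+D-1}.
\end{equation}

Suppose that $b_0\geq2$. There are $b_0$ distinct odd primes in $\cN$, and by Lemma \ref{arith} they all divide $\alpha-1$. Hence
\[
n\geq b_0(b_0+1)+2\epsilon,\qquad D\geq\alpha-1\geq3\cdot5^{b_0-1}.
\]
It follows that $\rho^2/n\leq\rho/3$. We also have $n+2D\leq2(n+D-1)$ and $r+\rho\leq2b_0+2\epsilon$. So \eqref{second} implies
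\begin{equation}\label{ineq}
2b_0+2\epsilon\geq\frac{n(D+1)}{n+D-1}+\frac13.
\end{equation}
The fraction $n(D+1)/(n+D-1)$ is nondecreasing in both $n$ and $D$. For $b_0=2$ it is at least $96/20$ if $\epsilon=0$ and at least $128/22$ if $\epsilon=1$, and \eqref{ineq} fails in both cases. For $b_0\geq3$ we have $n\geq4b_0$ and $D\geq8b_0$. The fraction is then at least $8b_0/3\geq2b_0+2$, and \eqref{ineq} fails again.

Therefore $b_0=\rho=1$ and $b_1=0$, and \eqref{second} becomes
\[
2\epsilon-2b_2=\frac{D(n-2)(n+1)}{n(n+D-1)}.
\]
If $n\geq4$, then both sides are positive, so they equal $2$. Substituting $D=nc_1$ from \eqref{first}, we get
\[
c_1(n^2-3n-2)=2(n-1).
\]
As $c_1$ is a positive integer and $n$ is even, this forces $n=4$ and $c_1=3$. But then $\alpha+\beta=13$ and $\alpha-\beta=4$, which is impossible. So $n=2$ and $\cN=\{3\}$, and \eqref{first} gives $\alpha=3\beta+1$. This is case (c).

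Now assume that $\alpha=\beta$. By Lemma \ref{descent}(3), $m$ has period $\frac12$. The function $\widetilde m(x)=m(x/2)$ is even and balanced with period $1$, and $\widetilde m(0)=\alpha>m(\frac14)=\widetilde m(\frac12)$. The corresponding set $\widetilde\cN=\{N\geq3;\ 2N\in\cN\}$ is closed, because $\widetilde\cN_i=\cN_{i+1}$. So the first part of the proof applies to $\widetilde m$. If $\widetilde\cN=\emptyset$, we are in case (a) or (b). Otherwise $\widetilde\cN=\{3\}$ and $\alpha=3m(\frac14)+1$. Since $\alpha\geq2$, this gives $m(\frac14)=1$ and $\alpha=4$, which is case (d).
\end{proof}

The next lemma shows that case (c) cannot be raised by a further step.

\begin{lemma}\label{stop}
Let $l\in\nn$. Suppose that $m(0)=3l+2$, $m(\frac12)=l+1$, $m(\pm\frac13)=2$, and that $m\leq1$ at all other points of $\qq/\zz$. Then $\cN$ is not closed.
\end{lemma}

\begin{proof}
Assume that $\cN$ is closed. Put $K=2l+1$, $\nu=2+n/2$ and $\rho=2+b_0-b_1$. Then
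\[
M-1=2(K+\nu),\qquad c_1=K-\rho,\qquad d_1=2(K^2-1),\qquad2d_2=5(K^2-1).
\]
The first equation of \eqref{c1c2} reads $(K+\nu)(K-\rho)=K^2-1$. Thus $\rho\geq1$, $c_1\geq1$, and
\[
c_1(\nu-\rho)=\rho^2-1.
\]
Since $\nu\geq2$, we cannot have $\rho=1$. So $c_1$ divides the positive integer $\rho^2-1$, and $K\leq\rho^2+\rho-1$.

The set $\cN$ contains at least $b_0\geq\rho-2$ odd primes, none of which is $3$. By Lemma \ref{arith} they all divide $3l+1=(3K-1)/2$. If $\rho\geq4$, this gives
\[
5\cdot7^{\rho-3}\leq\frac{3\rho^2+3\rho-4}{2},
\]
which is false. Hence $\rho$ is $2$ or $3$. As $K=c_1+\rho$ is odd, only the following cases remain.
\[
\begin{array}{c|ccccc}
(\rho,c_1)&(2,1)&(2,3)&(3,2)&(3,4)&(3,8)\\ \hline
K&3&5&5&7&11\\
M-2&15&15&23&23&29\\
2d_2-c_1^2&39&111&116&224&536
\end{array}
\]
In none of them does $M-2$ divide $2d_2-c_1^2$. This contradicts the second equation of \eqref{c1c2}.
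\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

Let $m$ be a balanced configuration that is periodic under a lattice $L\subset\qq^2$. We regard it as a function on $G:=\qq^2/L$, and we write $G[N]$ for the $N$-torsion subgroup. Every element of $G$ is the sum of its $p$-primary components. A \emph{line} in $G$ is a coset of a subgroup
\[
C_v:=(\qq v+L)/L\cong\qq/\zz,
\]
where $v$ is a primitive vector of $L$. Any two points of $G$ lie on a line, and in general on many. On each line, $r\mapsto m(x+rv)$ is a balanced function with period $1$. By Lemma \ref{descent}(2) we have the following rule.
\begin{enumerate}
\item[$(\ast)$] If $m(x)=m(y)=1$, and $m\leq1$ on some line through $x$ and $y$, then $m=1$ on the whole coset $x+\langle x-y\rangle$.
\end{enumerate}

\begin{lemma}\label{avoid}
Let $p$ be a prime and $x,y\in G$. Suppose that the $p$-component of $x$ has order $p$, and that the order of $x-y$ is prime to $p$. Then there is a line through $x$ and $y$ on which every point has nonzero $p$-component.
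\end{lemma}

\begin{proof}
Let $N$ be the order of $x-y$. Every element of order $Np$ in $L/NpL$ lifts to a primitive vector of $L$. By the Chinese remainder theorem we can therefore choose a primitive $v$ such that $v/N=x-y$ in $G$, and such that $\langle v/p\rangle$ does not contain the $p$-component of $x$. Since $C_v\cap G[p]=\langle v/p\rangle$, the line $x+C_v$ has the required property.
\end{proof}

\begin{lemma}\label{closure}
Let $C$ be a line through $0$ on which $m(x)$ depends only on the order of $x$, and define $\cN$ and $\cN_i$ for the restriction of $m$ to $C$. Let $p$ be an odd prime such that $m\leq1$ at all points of $G$ with nonzero $p$-component. If $d,d'\in\cN_i$ are both divisible by $p$, then $\cN_i$ contains every divisor of $\operatorname{lcm}(d,d')$ that is divisible by $p$.
\end{lemma}

\begin{proof}
Choose $x,y\in C$ of orders $2^id$ and $2^id'$ with the same $2$-component and the same $p$-component, but with different $q$-components for all other primes $q\mid dd'$. This is possible because such $q$ are odd. Then $x-y$ has order $\operatorname{lcm}(d,d')/p$. By Lemma \ref{avoid} and $(\ast)$, we have $m=1$ on $x+\langle x-y\rangle$. This coset lies in $C$ and contains points of all the required orders.
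\end{proof}

Suppose that Lemma \ref{closure} applies to every prime that divides a composite element of some $\cN_i$. Taking $d=d'$ shows that $\cN_i$ contains all divisors greater than $1$ of its elements. The general case shows that the maximal elements of $\cN_i$ under divisibility are pairwise coprime. So in this situation $\cN$ is closed.

The following two propositions form the inductive step.

\begin{proposition}\label{stepI}
If $m$ is a balanced configuration and $m^-$ is of type I, then $m$ is of type I or of type II.
\end{proposition}

\begin{proof}
A configuration of type I is invariant under the reflection $x\mapsto2a-x$ in each point $a$ of its support. Applying Lemma \ref{descent}(3) to all lines through $a$, we see that $m$ is invariant under the reflection in each point of the support of $m^-$. Move one such point to the origin, let $\Lambda$ be the lattice generated by the support of $m^-$, and put $L=2\Lambda$. Then $m$ is even and $L$-periodic. In $G=\qq^2/L$ put $H=G[2]$. We have $m\leq1$ outside $H$. The points with $m\geq2$ include $0$ and generate $H$, so at least three of the four points of $H$ have multiplicity at least $2$. Let $T$ be the part of the support of $m$ outside $H$.

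A line that meets $H$ does so in two points $h$ and $h'$, which we name so that $m(h)\geq m(h')$. Then $m(h)\geq2$. With $h$ as origin, $m$ is still even, so Lemma \ref{arith} applies to this line. Lemma \ref{closure} applies to all odd primes, so $\cN$ is closed. Thus the line belongs to one of the cases (a)--(d) of Lemma \ref{patterns}. Since every point lies on a line through $0$, we get
\[
T\subseteq G[4]\cup(H+G[3]).
\]
If $x\in T$ has order $4$ and $h\in H$, then a line through $h$ and $x$ contains $h+2x$ and belongs to case (b) or (d). Hence
\begin{equation}\label{quarter}
m(h+2x)=m(h)\quad\mbox{for all $h\in H$ and $x\in T\cap G[4]$.}
\end{equation}

\emph{Case 1: $T\subseteq G[4]$.} If $T$ is empty, then $m$ is of type I. Suppose that $2x$ takes a single value $\delta$ on $T$. Since $x+\delta=-x$, the set $T$ is invariant under translation by $\delta$, and by \eqref{quarter} so is $m$. Then $m$ is of type I for the lattice $L+\zz\delta$.

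Otherwise, for each $x\in T$ there is $y\in T$ with $2y\neq2x$. Let $x+C_v$ be a line through $x$ and $y$. The only element of order $2$ in $C_v$ is $2x-2y$, so $2x\notin C_v$ and the line misses $H$. By $(\ast)$, $T$ contains $x+2(x-y)$. Since $T=-T$, it contains all of $x+H$. By \eqref{quarter}, $m$ is constant on $H$. So $m$ is $H$-periodic, and it is of type I for the lattice $\frac12L$.

\emph{Case 2: $T\not\subseteq G[4]$.} After moving the origin to another point of $H$ if necessary, we may assume that $T$ contains a point $t$ of order $3$. We claim that
\[
B_0:=\{0\}\cup(T\cap G[3])
\]
is a subgroup of $G$. It contains $\pm t$. If it contains another nonzero point $t'$, then any line through $t$ and $t'$, or through $t$ and $-t'$, misses $H$. By $(\ast)$, $T$ then contains $-t-t'$ and $-t+t'$, and so $B_0=G[3]$. This proves the claim.

Every point of $G[4]$ lies on a line through $0$ and $t$. Such a line belongs either to case (c) with $h=0$, or to case (d).

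Suppose that all lines through $0$ and $t$ belong to case (c). Then $m(0)=3l+1$ and $m=l$ on $H\setminus\{0\}$, for some $l\geq2$. By \eqref{quarter}, $T$ has no points of order $4$, so no line belongs to case (b) or (d). A line in case (c) must have $h=0$. Hence $T=B_0\setminus\{0\}$, and $m$ is of type II for the lattice $L$.

Suppose instead that some line through $0$ and $t$ belongs to case (d). Then $m(0)=4$, and $m$ takes only the values $1$ and $4$ on $H$. The value $1$ occurs at most once, and by \eqref{quarter} it occurs an even number of times. So $m=4$ on $H$, and no line belongs to case (c). Thus all lines through $0$ and $t$ belong to case (d), which gives $G[4]\setminus H\subseteq T$. In the same way, if $h+t'\in T$ with $h\in H$ and $t'$ of order $3$, then all lines through $h$ and $h+t'$ belong to case (d), which gives $H+t'\subseteq T$. Therefore
\[
T=\bigl(G[4]\cup(H+B_0)\bigr)\setminus H,
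\]
and $m$ is of type II for the lattice $\frac12L$, with $l=1$.
\end{proof}

\begin{proposition}\label{stepII}
There is no balanced configuration $m$ for which $m^-$ is of type II.
\end{proposition}

\begin{proof}
Suppose that $m^-$ is of type II with data $o=0$, $L$, $B$ and $l$. It is invariant under the reflections in the points of $\frac12L$, all of which belong to its support. By Lemma \ref{descent}(3), $m$ is invariant under these reflections as well. So $m$ is even and $L$-periodic. In $G=\qq^2/L$, the points with $m\geq2$ are those of $G[2]\cup B_0$, where $B_0=B/L$.

Let $C$ be a line through $0$ and a nonzero point $t$ of $B_0$. The restriction of $m$ to $C$ satisfies the hypotheses of Lemmas \ref{arith} and \ref{stop}. We obtain a contradiction by showing that its set $\cN$ is closed.

Suppose that $3N\in\cN$ with $3\nmid N$. Then $N>1$, and $m(t+x)=1$ for some $x\in C$ of order $N$. By Lemma \ref{avoid} there is a line $t+C_v$ through $t+x$ that misses $G[2]$. On this line $m^-$ is the indicator function of the coset $t+(C_v\cap B_0)$. By Lemma \ref{descent}(3), the restriction of $m$ to the line is symmetric about $t$ and periodic under $C_v\cap B_0$. It thus defines an even balanced function on $C_v/(C_v\cap B_0)\cong\qq/\zz$, equal to $2$ at the origin and at most $1$ elsewhere. For this function \eqref{c1c2} gives $(M-1)c_1=2$, so $M\leq3$. By symmetry its support lies in $\{0,\frac12\}$. Hence $2x\in B_0$, and $N=2$.

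It follows that no composite element of any $\cN_i$ is divisible by $3$. Since Lemma \ref{closure} applies to all primes $p\geq5$, the set $\cN$ is closed. This contradicts Lemma \ref{stop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A potential of type I is even about each of its poles, so it satisfies \eqref{local}. A potential of type II is, up to a translation and a constant,
\[
8l(l+1)\wp(z)+4l(l+1)\wp(2z)+2\sum_{t\in B_\tau/L_\tau}\wp(z-t),
\]
where $\wp$ belongs to $L_\tau$. It is even about the points of $\frac12L_\tau$. At a pole $t$ of order $3$ the multiplicity is $1$, so we only need $\gamma_1=0$ in \eqref{local}. The last sum is even about $t$, and $2t\equiv-t$ modulo $L_\tau$. Hence
\[
\gamma_1=8l(l+1)\bigl(\wp'(t)+\wp'(2t)\bigr)=0.
\]
So both types give finite-gap potentials for every $\tau$.

For the converse, by Lemma \ref{cusps} it suffices to show that every balanced configuration $m$ is of type I or II. We use induction on $\max m$. If $\max m=1$, then by Lemma \ref{descent}(2) the support contains $2a-b$ whenever it contains $a$ and $b$. Move a point of the support to the origin, and let $\Lambda$ be the lattice generated by the support. Then $m$ is $2\Lambda$-periodic, so it is of type I.

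If $\max m\geq2$, then Lemma \ref{descent}(1), applied to every line, shows that $m^-$ is a balanced configuration. By induction it is of type I or II. Proposition \ref{stepII} excludes type II, and Proposition \ref{stepI} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{valence}]
Configurations of level $1$ or $2$ are of type I, so $N\geq3$. By Theorem \ref{main}, one of the series $G_{a,s}$ in \eqref{crit} does not vanish identically. It is a modular form of weight $s\leq2\max m+1$ for $\Gamma(N)$. This group has no elliptic points, and its image in $\operatorname{PSL}_2(\zz)$ has index at most $N^3/2$. By the valence formula, the zeros of $G_{a,s}$ in the upper half-plane form at most $sN^3/24$ orbits.

Now let $\Delta$ be the normalized cusp form of weight $12$ and level $1$. The product of the conjugates of $\bigl((2\pi i)^{-s}G_{a,s}\bigr)^{12}/\Delta^s$ under $\SL_2(\zz/N\zz)$ is a nonzero modular function of level $1$. It is holomorphic in the upper half-plane and has algebraic Fourier coefficients, so it is a nonzero polynomial in $j$ over $\overline{\qq}$. It vanishes at each zero of $G_{a,s}$, and hence $j$ is algebraic there.
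\end{proof}

\begin{proof}[Proof of Corollary \ref{transc}]
Move one pole to the origin. By \eqref{local}, $u$ differs by a constant from $u_m(z;\tau)$ for some configuration $m$. By Theorem \ref{valence}, $m$ is of type I or II.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dilates}]
We have $n^2\wp(nz)=\sum_a\wp(z-a_\tau)$, where $a$ runs over $\frac1n\zz^2/\zz^2$. So the listed functions are of type II or I, and they are finite-gap potentials.

Conversely, suppose that $u$ is a finite-gap potential for every $\tau$. Then $u=u_m$ for a configuration $m$ of type I or II that is invariant under $\SL_2(\zz)$. Its lattice of periods is invariant too, so it equals $\frac1q\zz^2$ for some $q\in\nn$. Hence $m(m+1)$ is a linear combination of the indicator functions of the lattices $\frac1n\zz^2$ with $q\mid n$. The indicator functions of all the lattices $\frac1n\zz^2$ are linearly independent, so the hypothesis on the $r_n$ gives $q=1$. We may thus take $L=\zz^2$.

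If $m$ is of type I, then its support is an invariant set of at most four points modulo $\zz^2$. It therefore lies in $\frac12\zz^2$, and the three points of order $2$ have the same multiplicity. If $m$ is of type II, then invariance forces $o\in\zz^2$ and $B=\frac13\zz^2$. These are the two cases of the corollary.
\end{proof}

\end{document}
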